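# Modeling noisy time series: The bias of trajectory fitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational noise biases dynamical models that are fitted by regression. For deterministic systems the usual remedy is to fit a whole trajectory, as Bock's multiple shooting algorithm does. We determine what this remedy achieves for one-dimensional maps in the limit of long records. For periodic data and weak noise the fit is consistent. For chaotic data from a Collet–Eckmann unimodal map with polynomial recurrence, it is inconsistent at every sufficiently small noise level $\sigma$. The bias is of order $\sigma^2$, as in regression, and we derive its exact coefficient. For the logistic map the two cases cover almost every parameter, and in the chaotic case the parameter is overestimated.

## I. Introduction

A model fitted to a time series can be interpreted only if its parameters are estimated correctly. Regression of present on past values fails in this respect when the data contain observational noise [1–3]. Timmer [4] demonstrated this for physiological tremor, where a state space model identifies a damped oscillator that autoregression misses. For deterministic systems he advocated Bock's algorithm [5,6], which fits an entire trajectory, and suggested using the same idea for maps. Precision laws for such fits are reported in [7].

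Whether the trajectory fit actually removes the bias for chaotic data has remained unclear. Pisarenko and Sornette [8] stressed that no consistency proof exists even for the logistic map. Lalley [9] showed that a hyperbolic trajectory can be recovered under small bounded noise but not under Gaussian noise. Judd [10] found that false trajectories can fit better than the true one and expected consequences for parameter estimation. The closest rigorous work is that of McGoff and Nobel [11]. They prove consistency if the whole model family has zero entropy. They prove inconsistency if the family has positive entropy, the signal comes from a member with zero entropy, and the Gaussian noise is sufficiently strong. Neither result covers a chaotic signal in weak noise, and neither gives the size of the bias.

In the first part of this paper we compare regression and trajectory fitting for the logistic map. In the second part we derive the bias for unimodal maps, for models that are linear in their parameters, and for any noise distribution with finite moments.

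## II. Modeling the Logistic Map

Consider $x_{t+1}=a\phi(x_t)$ with $\phi(x)=x(1-x)$, observed as

$$y_t=x_t+\sigma\eta_t,\qquad t=1,\dots,n. \tag{1}$$

Throughout, the signal is stationary. The $\eta_t$ are i.i.d. and independent of the signal, with mean zero, variance one and finite moments of all orders.

For $a=4$ the invariant density gives $\mathsf E\phi=1/8$, $\mathsf E\phi^2=3/128$ and $\mathsf E\phi'^2=1/2$. Regression therefore shows the familiar attenuation:

$$\frac{\sum y_{t+1}\phi(y_t)}{\sum\phi(y_t)^2}\to\frac{4(3/128-\sigma^2/8)}{3/128+\sigma^2/4+O(\sigma^3)}=4-64\sigma^2+O(\sigma^3).$$

The trajectory fit instead minimizes

$$S_n=\frac1n\sum_{t=1}^n(y_t-z_t)^2 \tag{2}$$

over the parameters and over all orbits $z$ of the model. We call any sequence of fits whose cost exceeds the infimum by a vanishing amount a *least squares fit*. This is the target of multiple shooting once its continuity constraints are met.

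We let $n\to\infty$ first and $\sigma\to0$ second. Thus $A_n=\sigma^k(c+o(1))$ means that $\limsup_n|A_n/\sigma^k-c|$ is almost surely bounded by a deterministic function of $\sigma$ that tends to zero.

**Corollary.** *For Lebesgue almost every $a\in(1,4]$ one of the following holds.*

- *The map has an attracting cycle. For data from this cycle and small $\sigma$, every least squares fit satisfies $\hat a_n\to a$ almost surely.*
- *The map is chaotic. For data from its invariant density, every least squares fit satisfies $\hat a_n-a=\sigma^2(\kappa+o(1))$, with $\kappa>0$ given by Eq. (18).*

*The second case includes $a=4$. There, $4.1<\kappa<6.9$ for Gaussian noise.*

At $a=4$ the trajectory fit thus has a smaller bias than regression, but of the same order and opposite sign. Since $\hat a_n>4$, almost every orbit of the fitted model diverges.

The mechanism can be described informally. When the signal passes within about $\sigma$ of the maximum of the map, two nearby states have the same future. The fit takes the one favored by the noise. Raising the maximum by an amount of order $\sigma^2$ moves these states apart by an amount of order $\sigma$, which lets them absorb more noise. Such passages have frequency of order $\sigma$, so the gain is of order $\sigma^3$. The loss at all other times is smaller.

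## III. Modeling Noisy Deterministic Maps

Let $f$ be a $C^3$ function on $\mathbb R$. Let $x_{t+1}=f(x_t)$, $t\in\mathbb Z$, be stationary and ergodic, with law $\mu$ on a compact interval $I$. A model that is linear in its parameters and contains $f$ can be written as

$$z_{t+1}=f(z_t)+g(z_t),\qquad g\in\mathcal G .$$

Here $\mathcal G$ is a finite-dimensional space of locally Lipschitz functions, such as polynomials or radial basis functions. We assume that no nonzero $g\in\mathcal G$ vanishes $\mu$-almost everywhere. The norm $\|g\|$ is the sum of the supremum and the Lipschitz constant on the 1-neighborhood of $I$.

Brackets denote averages over $1\le t\le n$. The *frequency* of a set of times is the fraction of $[1,n]$ that it occupies. Constants $C$ do not depend on $\sigma$ or $n$. Put

$$d_t=z_t-x_t,\qquad M=\langle d^2\rangle,\qquad \Delta_t=d_t^2-2\sigma\eta_td_t .$$

Then $S_n=\sigma^2\langle\eta^2\rangle+\langle\Delta\rangle$, and

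$$\Delta_t\ge-\sigma^2\eta_t^2,\qquad \Delta_t\ge\tfrac12d_t^2-2\sigma^2\eta_t^2. \tag{3}$$

The true orbit is admissible, so a least squares fit has $\limsup\langle\Delta\rangle\le0$. Hence $M\le5\sigma^2$ for large $n$.

Treating $|d_t|\le1$ and $|d_t|>1$ separately gives $|g(x_t)|\le|d_{t+1}|+(C+\|g\|)|d_t|$ for $t<n$. By the ergodic theorem, $\|g\|^2\le C\langle g(x)^2\rangle$ on $\mathcal G$ for large $n$. For small $\sigma$ we obtain

$$\|g\|^2\le CM\le C\sigma^2. \tag{4}$$

### A. Periodic case

**Theorem 1.** *If $\mu$ is carried by a hyperbolic attracting cycle and $\sigma$ is small enough, every least squares fit satisfies $\hat g_n\to0$ almost surely.*

*Proof.* By the contraction principle there is a fixed $\delta>0$ with the following property for small $\|g\|$. The map $f+g$ has a cycle $x^g$ near $x$, and once $|d_t|\le\delta$, the orbit $z$ approaches $x^g$ at a uniform exponential rate. Let $\tau$ be the first such time, with $\tau=n+1$ if there is none.

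Partial sums of $\eta_t^2-1$, and of $\eta_t$ along each phase of the cycle, are $o(n)$ uniformly in their endpoints. So is $\max_{t\le n}|\eta_t|$. Equation (3) therefore gives

$$\sum_{t\le n}\Delta_t\ge(\tau-1)\left(\tfrac12\delta^2-2\sigma^2\right)+\sum_{t=\tau}^n(x^g_t-x_t)^2-o(n).$$

For $\sigma<\delta/2$ this forces $\tau=o(n)$ and $x^g\to x$. Thus $g\to0$ on the cycle, and hence in $\mathcal G$. ∎

### B. Chaotic case

Now let $f$ be S-unimodal. That is, $f$ maps $I$ into itself, has negative Schwarzian derivative, and has a single critical point in $I$, which is interior and nondegenerate. Both ends of $I$ are mapped to one of them, a repelling fixed point. We choose the origin and unit of $x$ so that $f(x)=f(0)-x^2+O(x^3)$.

Write $c_j=f^j(0)$ and $D_j=(f^j)'(c_1)$. We assume the Collet–Eckmann condition and polynomial recurrence:

$$|D_j|\ge\lambda^j/C,\qquad |c_j|\ge\varrho_j:=\varrho j^{-\gamma}\qquad(j\ge1). \tag{5}$$

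Here $\lambda>1$, $\gamma>0$ and $0<\varrho\le\operatorname{dist}(0,\partial I)$. We decrease $\lambda$ when necessary, keeping it above one.

A *lap* of $f^k$ is a maximal interval on which $f^k$ is monotone. Its image has endpoints in $\{c_1,\dots,c_k\}\cup\partial I$. We use three known facts.

- **(K1)** Laps of $f^k$ have length at most $C\lambda^{-k}$ [12].
- **(K2)** There is a unique absolutely continuous invariant probability $\mu$. It is ergodic and satisfies $\mu(A)\le C|A|^{1/2}$ [13]. Its density is bounded below near $0$ [14].
- **(K3)** An inverse branch $h$ of $f^k$ on $(p-\delta,p+\delta)$ satisfies $h'(p+u)=h'(p)e^{O(|u|/\delta)}$ for $|u|\le\delta/2$. This is the Koebe principle [15].

The signal has this law $\mu$. The bias is expressed through the transversality functional (cf. [16,17])

$$J(g)=\sum_{j\ge0}\frac{g(c_j)}{D_j}.$$

It measures the displacement of the critical value relative to the subsequent dynamics. By telescoping, $J$ vanishes on infinitesimal changes of coordinates $g=\alpha\circ f-f'\alpha$.

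We show below that $\rho_0=\lim_{s\to0}\mu([-s,s])/2s$ exists and is positive. We also show that the law of the past given $|x_0|\le s$ has a limit as $s\to0$. Under this limit law, with independent noise, define

$$v_j=\frac1{(f^j)'(x_{-j})},\qquad V=\sum_{j\ge0}v_j^2,\qquad \xi=\frac1V\sum_{j\ge0}v_j\eta_{-j}.$$

Lemma 1 gives $|v_j|\le C\lambda^{-j}$, so $1\le V\le C$. Also $\mathsf E[V\xi^2]=1$. For $\beta\ge0$ put

$$\Psi(\beta)=\mathsf E\left[V\left(\frac43\beta^{3/2}-4\int_0^{|\xi|}(|\xi|-u)\sqrt{u^2+\beta}\,du\right)\right].$$

This function is strictly convex and tends to infinity, with $\Psi(0)<0$ and $\Psi'(0+)=-\infty$. Its minimizer $\beta_*$ is therefore positive. Differentiation shows that it is the unique root of

$$\mathsf E\left[V\left(\sqrt{\xi^2+\beta}-\xi\operatorname{arsinh}\frac{\xi}{\sqrt\beta}\right)\right]=0. \tag{6}$$

**Theorem 2.** *Let $f$ be S-unimodal and satisfy Eq. (5), and suppose that $J$ does not vanish identically on $\mathcal G$. Then every least squares fit satisfies*

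$$J(\hat g_n)=\sigma^2\big(\beta_*+o(1)\big),\qquad S_n=\sigma^2+\sigma^3\big(\rho_0\Psi(\beta_*)+o(1)\big).$$

*In particular, the fit is inconsistent for every sufficiently small $\sigma>0$.*

The constant $\beta_*$ depends on the true map and the noise distribution, but not on the model space. The proof occupies Secs. III C–F.

### C. Passages near the critical point

Estimates like the following are standard for Collet–Eckmann maps [12,15]. We prove the form that we need.

**Lemma 1.** *Let $x\in I$ and $k\ge1$.*

*(a) If $|f^k(x)|\le\varrho_k/2$, then $|(f^k)'(x)|\ge\lambda^k/C$.*

*(b) In all cases, $|(f^k)'(x)|\ge(\lambda^k/C)\min_{j<k}|f^j(x)|$.*

*Proof.* In (a), the image of the lap of $x$ covers $(-\varrho_k,\varrho_k)$. Apply (K1) and (K3), and absorb the factor $\varrho_k$ by decreasing $\lambda$.

For (b), let $\Lambda=\max_I|f'|$. Suppose first that $f^m$ is monotone on an interval $W$ and $|f^mW|\le\delta$, with $\delta$ small. For $p=\lfloor\log(1/\delta)/(2\log\Lambda)\rfloor$, the intervals $f^mW,\dots,f^{m+p}W$ have length at most $\delta^{1/2}<\varrho_p$. At most one of them can contain $0$. So $W$ is covered by two laps of $f^{m+p}$, and $|W|\le C\delta^{\omega}$ for a fixed $\omega>0$.

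Choose $\delta$ polynomially small in $k$, with $C\delta^\omega\le\varrho_k/2k$. If the image of the lap of $x$ covers the $\delta$-neighborhood of $f^k(x)$, argue as in (a). Otherwise an endpoint $x'$ of the lap satisfies $|f^i(x)-f^i(x')|\le\varrho_k/2k$ for all $i<k$.

If $x'\in\partial I$, the derivative at $x$ is comparable to that at $x'$, which grows exponentially. If not, $f^j(x')=0$ for some $j<k$. Then (a) bounds the product of the first $j$ factors of the derivative. The next factor is comparable to $|f^j(x)|$, and the remaining product is comparable to $D_{k-j-1}$. ∎

**Lemma 2.** *Let $w$ be the word of signs of $x_{-1},\dots,x_{-k}$. There are weights $q_k(w)\ge0$ with the following property. On $|x_0|\le\varrho_k/2$, the joint law of $(x_0,w)$ is within total variation $Ce^{-k/C}$ of a measure with density $q_k(w)e^{O(|x_0|/\varrho_k)}$.*

*Proof.* Choose a continuous positive probability density $\tilde\rho$ within $e^{-k}$ of that of $\mu$ in $L^1$. Start the orbit with this density at time $-K$, where $K>k$. This changes the law by at most $e^{-k}$.

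Call a lap of $f^K$ good if its image covers $(-\varrho_k,\varrho_k)$. Suppose that $|x_0|\le\varrho_k/2$ and that $x_{-K}$ is in a lap that is not good. Then an endpoint of the image is some $c_j$ with $j>k$, and $f^j$ is monotone between $0$ and $x_{-j}$. By (K1), $|x_{-j}|\le C\lambda^{-j}$. By (K2), this event has stationary probability at most $C\sum_{j>k}\lambda^{-j/2}$.

A good lap with inverse branch $h$ has a fixed word and contributes the density $\tilde\rho(h(u))|h'(u)|$. By (K1), $\tilde\rho(h(u))/\tilde\rho(h(0))\to1$ uniformly as $K\to\infty$. Take $K$ large, apply (K3), and sum over the good laps. ∎

For a fixed word $w'$, let $q_k(w')$ be the total weight of its extensions. For $s\le\varrho_k/2$, Lemma 2 gives

$$\frac{\mathsf P(|x_0|\le s,\ w')}{2s}=q_k(w')\,e^{O(s/\varrho_k)}+O(e^{-k/C}/s).$$

Take $s=\varrho_k/k^2$ and compare $k$ with $k+1$. The errors are summable, so $q_k(w')$ converges. The left side has the same limit as $s\to0$, as one sees by choosing $k$ with $s\asymp\varrho_k/k^2$. Together with (K2), this establishes $\rho_0>0$ and the limit law of the past. It also gives $\mu([-s,s])\le Cs$.

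For a small $\varepsilon>0$ we now introduce the scales

$$L=\lceil\log^2\sigma\rceil,\qquad r=\sigma^{1-\varepsilon},\qquad R=\sigma^{1-2\varepsilon}.$$

We write $A\lesssim B$, or $A=\tilde O(B)$, if for every $\nu>0$ we have $|A|\le\sigma^{-\nu}B$ once $\sigma$ is small. For quantities depending on $n$ this is meant almost surely for large $n$, and terms vanishing as $n\to\infty$ are suppressed. Note that $L$ and $1/\varrho_L$ are $\tilde O(1)$, while $e^{-L/C}$ is below every power of $\sigma$.

Put $N_t=1+\max_{|j|\le L}|\eta_{t+j}|$. Splitting at $N_t=\sigma^{-\nu}$ shows that any set $A$ of times with frequency $p$, even one chosen from the data, satisfies

$$\langle N^2\mathbf 1_A\rangle\lesssim p+\sigma^{10}. \tag{7}$$

We classify times as follows.

- A time $s$ is a *passage* if $|x_s|\le R$. Its *segment* is $[s-L,s]$.
- A passage is *isolated* if $|x_t|\ge\sigma^{1/4}$ on $[s-L,s-1]$. The segments of isolated passages are disjoint.
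- A time is *regular* if it lies in no segment.
- A time $t$ is *tight* if $[t-L,t+L]\subset[1,n]$ and $|d|\le r$ on this window. We denote the frequency of non-tight times by $\theta$, so that $\theta\lesssim M/r^2$.

Passages and non-regular times have frequency $\tilde O(R)$. We claim that, for some $\chi>0$ independent of $\varepsilon$,

$$\text{non-isolated passages have frequency }\tilde O(R\sigma^\chi). \tag{8}$$

Indeed, suppose $|x_0|\le R$ and $|x_{-j}|<\sigma^{1/4}$ with $1\le j\le L$. Then $|x_0-c_j|\le C\Lambda^j\sigma^{1/2}$, so Eq. (5) forces $j\ge|\log\sigma|/C$. By (K1), every past with the same word has $|x_{-j}|\le\sigma^{1/4}+C\lambda^{-j}\le\sigma^\chi$. The words concerned thus have total probability at most $CL\sigma^\chi$. Lemma 2, applied first on $|x_0|\le\varrho_L/2$, shows that their total weight $q_L$ is $\tilde O(\sigma^\chi)$. Applied again on $|x_0|\le R$, it gives Eq. (8).

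From now on, $\varepsilon\le\min(\chi/10,1/100)$.

### D. Trajectories close to the signal

Let $p_t$ be the difference quotient of $f$ between $x_t$ and $z_t$, and put $P_{t,k}=p_t\cdots p_{t+k-1}$. Iterating $d_{t+1}=p_td_t+g(z_t)$ gives

$$d_t=\frac{d_{t+k}}{P_{t,k}}-\sum_{i=0}^{k-1}\frac{g(z_{t+i})}{P_{t,i+1}}. \tag{9}$$

If $|d_t|\le r$ and $|x_t|>R$, then $p_t=f'(x_t)(1+O(r/|x_t|))$. Since $Lr/R\to0$, Lemma 1 applies to products of at most $L$ such factors.

At regular times, a close trajectory is not free to follow the noise. A subscript "reg" restricts a sum to these times.

**Lemma 3.** *Uniformly over $\|g\|\le r$ and over orbits of $f+g$,*

$$\langle\Delta\rangle_{\rm reg}\ge\tfrac12\langle d^2\rangle_{\rm reg}-\tilde O(\sigma r\theta+\sigma^5).$$

*If $|d_t|\le r$ throughout, then $\langle\Delta\rangle_{\rm reg}=\langle d^2\rangle_{\rm reg}+\tilde O(\sigma^5)$.*

*Proof.* Let $t$ be regular. Consider two orbit pieces on $[t,t+L]$, both within $r$ of $x$. Suppose their perturbations have norm at most $r$ and differ by at most $2\sigma^{10}$. The difference of the pieces obeys

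$$\delta_{s+1}=f'(x_s)\big(1+O(r/R)\big)\delta_s+O(\sigma^{10}).$$

Lemma 1(b) gives $|\delta_t|\le C(r\lambda^{-L}+\sigma^{10})/R\le\sigma^8$.

Take a finite $\sigma^{10}$-net of the ball $\|g\|\le r$. For each net point, let $\zeta_t$ be the least value of $z_t-x_t$ among such pieces with $g$ within $\sigma^{10}$ of that point. Put $\zeta_t=0$ if there is no such piece or if $t$ is not regular. Each sequence $\zeta$ is stationary, bounded by $r$, and a function of the signal alone. Hence $\langle\eta\zeta\rangle\to0$ for all net points simultaneously.

Use a net point nearest to $g$. At regular tight times, $\Delta_t+2\sigma\eta_t\zeta_t=d_t^2+O(\sigma^9N_t)$. At other regular times, Eq. (3) bounds the same expression below by $d_t^2/2-C\sigma rN_t^2$. Sum and use Eq. (7). ∎

After a passage, the orbit follows the critical orbit for some time, as in the binding argument of Benedicks and Carleson [18]. This fixes $|z_s|$.

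**Lemma 4.** *Let $\|g\|\lesssim\sigma^{3/2}$. Let $s$ be a passage, and let $z$ be an orbit on $[s+1,s+L]$ with $|d|\le r$. Then*

$$g(0)-d_{s+1}=J(g)+\tilde O(\sigma^{9/4-4\varepsilon}). \tag{10}$$

*Every preimage $z_s\in[-2R,2R]$ of $z_{s+1}$ satisfies*

$$z_s^2=x_s^2+J(g)+\tilde O(\sigma^{9/4-4\varepsilon}). \tag{11}$$

*Proof.* Let $k$ be the first index with $|D_k|\ge\sigma^{-5/4}$. By Eq. (5), $k=O(|\log\sigma|)<L$.

Induction gives $|x_{s+j}-c_j|\le CR^2|D_{j-1}|\lesssim\sigma^{3/4-4\varepsilon}$ for $1\le j\le k$. The induction closes because $|c_j|\ge\varrho_L$, so the accumulated relative error of the difference quotients is $\tilde O(\sigma^{3/4-4\varepsilon})$. Likewise $|z_{s+j}-c_j|\lesssim\sigma^{3/4-4\varepsilon}$. Hence $P_{s+1,j}=D_j(1+\tilde O(\sigma^{3/4-4\varepsilon}))$, and Eq. (9) yields

$$g(0)-d_{s+1}=\sum_{j=0}^k\frac{g(c_j)}{D_j}+\tilde O\big(r\sigma^{5/4}+\|g\|\sigma^{3/4-4\varepsilon}\big).$$

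Lemma 1(b) gives $|D_{k+i}|\ge\sigma^{-5/4}\lambda^i\varrho_{k+i}/C$. The omitted tail of $J(g)$ is therefore $\tilde O(\|g\|\sigma^{5/4})$, which proves Eq. (10). Equation (11) follows from

$$d_{s+1}=x_s^2-z_s^2+g(0)+O(R^3+\|g\|R).\qquad∎$$

The word of length $L$ preceding a passage $s$ defines inverse branches $h_j$ of $f^j$ on $(-\varrho_L,\varrho_L)$. Put $v_j=h_j'(0)$. Form $V_s$ and $\xi_s$ as in Sec. III B, using $0\le j\le L$ and the noise values $\eta_{s-j}$. Define

$$Y_s=x_s+\sigma\xi_s,\qquad m_s=\sqrt{(x_s^2+b)_+},\qquad G_s(b)=V_s\big[(m_s-|Y_s|)^2-\sigma^2\xi_s^2\big].$$

Since $|m_s-|x_s||\le\sqrt{|b|}$, we have

$$|G_s(b)|\le C(|b|+\sigma^2N_s^2). \tag{12}$$

**Lemma 5.** *Let $\|g\|\lesssim\sigma^{3/2}$ and $b=J(g)$. At an isolated tight passage,*

$$\sum_{t=s-L}^s\Delta_t\ge G_s(b)-\tilde O(\sigma^{17/8-4\varepsilon})N_s .$$

*Equality holds up to the same error if $z_sY_s\ge0$.*

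*Proof.* Isolation and (K3) give $1/P_{s-j,j}=v_j(1+\tilde O(\sigma^{1/2}))$. By Lemma 1(b), the sum in Eq. (9) is $\tilde O(\|g\|\sigma^{-1/4})$. Thus $d_{s-j}=v_jd_s+\tilde O(\sigma^{5/4})$, and

$$\sum_{t=s-L}^s\Delta_t=V_s\big[(z_s-Y_s)^2-\sigma^2\xi_s^2\big]+\tilde O(\sigma^{5/4}r)N_s .$$

Now $(z_s-Y_s)^2\ge(|z_s|-|Y_s|)^2$, with equality if $z_sY_s\ge0$. By Eq. (11), $|z_s|=m_s+\tilde O(\sigma^{9/8-2\varepsilon})$. Replacing $|z_s|$ by $m_s$ changes the square by $\tilde O(\sigma^{9/8-2\varepsilon}R)N_s$. ∎

Averaged over time, the error in Lemma 5 is $\tilde O(\sigma^{25/8-6\varepsilon})=o(\sigma^3)$.

### E. Lower bound for the cost

Consider a least squares fit. By Eq. (4), Lemma 3 applies. Using Eq. (3) at non-regular times gives

$$0\ge\langle\Delta\rangle\ge\tfrac12M-\tilde O(\sigma^\varepsilon M)-\tilde O(\sigma^2R).$$

This holds for every small $\varepsilon$. Therefore

$$M\lesssim\sigma^3,\qquad\|g\|\lesssim\sigma^{3/2},\qquad\theta\lesssim\sigma^{1+2\varepsilon}. \tag{13}$$

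Times with $|x_s|\le\sigma$ have frequency of order $\sigma$, so at least one of them is tight. There Eq. (11) gives $|b|\lesssim r^2$ for $b=J(g)$. Since $\varepsilon$ is arbitrary, $|b|\lesssim\sigma^2$.

We now add the contributions to $\langle\Delta\rangle$.

- Regular times contribute at least $-\tilde O(\sigma^{3+\varepsilon})$, by Lemma 3 and Eq. (13).
- Segments of isolated tight passages are covered by Lemma 5.
- The remaining times have frequency $\tilde O(\sigma^{1+2\varepsilon})$, by Eqs. (8) and (13). They contribute at least $-\tilde O(\sigma^{3+2\varepsilon})$, by Eqs. (3) and (7).

By Eq. (12), including $G_s(b)$ for the omitted passages also changes the average by only $\tilde O(\sigma^{3+2\varepsilon})$. Hence

$$\langle\Delta\rangle\ge\big\langle G_s(b)\mathbf 1_{|x_s|\le R}\big\rangle-o(\sigma^3). \tag{14}$$

The function $G_s$ is continuous in $b$ and has an integrable envelope on $|b|\le\sigma$. The ergodic theorem thus holds uniformly on this range.

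We evaluate the expectation by Lemma 2 with $k=L$. Replacing the density by $q_L(w)$ costs $\tilde O(R^2\sigma^2)=o(\sigma^3)$. Substitute $x_s=\sigma u$ and $b=\sigma^2\beta$. Pair $u$ with $-u$, using $|u+\xi|+|u-\xi|=2\max(|u|,|\xi|)$. The result is

$$\big\langle G_s(b)\mathbf 1_{|x_s|\le R}\big\rangle=\sigma^3\big(\Psi_\sigma(\beta)+o(1)\big), \tag{15}$$

where, with $m=\sqrt{(u^2+\beta)_+}$,

$$\Psi_\sigma(\beta)=2\sum_wq_L(w)\,\mathsf E_\eta\left[V_s\int_0^{R/\sigma}\big\{(m-u)^2-2m(|\xi_s|-u)_+\big\}\,du\right].$$

This function has three properties.

1. For $\beta\le0$ we have $m\le u$, so $\Psi_\sigma(\beta)\ge\Psi_\sigma(0)$.
2. For $\beta\ge1$, retaining the square only on $0\le u\le1$ gives $\Psi_\sigma(\beta)\ge\rho_0(\sqrt\beta-1)^2-C\sqrt\beta$ for small $\sigma$.
3. On compact subsets of $[0,\infty)$, $\Psi_\sigma\to\rho_0\Psi$ uniformly.

For the third property, the bound $|v_j|\le C\lambda^{-j}$ allows $V_s$ and $\xi_s$ to be approximated uniformly, in every moment, by their first few terms. The weights of fixed words converge. Finally, $R/\sigma\to\infty$ and

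$$2\int_0^\infty\big(\sqrt{u^2+\beta}-u\big)^2du=\tfrac43\beta^{3/2}.$$

The three properties show that $\inf\Psi_\sigma\to\rho_0\Psi(\beta_*)$ and that all approximate minimizers tend to $\beta_*$. Theorem 2 thus follows from Eqs. (14) and (15) once we exhibit an admissible trajectory with

$$\langle\Delta\rangle\le\sigma^3\big(\rho_0\Psi(\beta_*)+o(1)\big). \tag{16}$$

### F. A trajectory attaining the bound

That unimodal maps can be shadowed after a parameter shift in one preferred direction is known from [19,20]. Here we also let the trajectory choose its side of the critical point according to the noise.

Choose $g\in\mathcal G$ with $J(g)=\beta_*\sigma^2$ and $\|g\|=O(\sigma^2)$. Choose $T\ge n+L$ such that $[T-L,T]$ contains no passage. Such a time exists by ergodicity. Starting from $z_T=x_T$, we construct $z$ backward. With $r'=\sigma^{1-\varepsilon/2}$, we maintain $|d_t|\le r$ at all times and $|d_s|\le3r'$ at passages.

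At a passage $s$, Eq. (10) gives

$$f(0)+g(0)-z_{s+1}=x_s^2+\beta_*\sigma^2+o(\sigma^2)>0 .$$

At $\pm2R$, the function $f+g-z_{s+1}$ is negative. So preimages of both signs exist, and they obey Eq. (11). We take the sign of $Y_s$ if $|x_s|\le r'$, and the sign of $x_s$ otherwise. In either case $|d_s|\le3r'$.

At any other time $t$, let $t+k$ be the earliest of the next passage, $t+L$, and $T$. Regard the right side of Eq. (9) as a continuous function of $d_t\in[-r,r]$. Its first term is at most $Cr'$ in absolute value. This follows from Lemma 1(a) if $t+k$ is a passage, from Lemma 1(b) if $k=L$, and from $d_T=0$ otherwise. The sum is at most $C\sigma^2/R$. The function therefore maps $[-r,r]$ into itself. A fixed point gives the required preimage and completes the induction.

It remains to compute the cost. At regular times, Eq. (9) gives

$$|d_t|\le\frac{C\sigma^2}{\min_{t\le j\le t+L}|x_j|}+\sigma^8 .$$

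The bound $\mu([-s,s])\le Cs$ implies $\mathsf E[x_0^{-2};|x_0|>R]\le C/R$. By Lemma 3, regular times thus contribute $\tilde O(\sigma^4/R)=o(\sigma^3)$. Segments of non-isolated passages contribute $\tilde O(r^2R\sigma^\chi)=o(\sigma^3)$.

At an isolated passage, $z_sY_s\ge0$ unless $\sigma|\xi_s|\ge r'$. This exception has frequency below every power of $\sigma$. The equality case of Lemma 5 and Eqs. (8), (12) and (15) now give Eq. (16). This proves Theorem 2. ∎

**Discontinuous trajectories.** Theorem 2 remains true if the fitted trajectory may jump at up to $\sigma^{1+\delta}n$ freely chosen times, for any fixed $\delta>0$. To see this, count a time as non-tight if its window contains a jump, and take $\varepsilon\le\delta/4$. This adds $\tilde O(\sigma^{1+\delta})$ to $\theta$, which leaves Eq. (13) intact. In deriving Eq. (4), the jump times add at most $\sigma^{1+\delta}\|g\|^2$ to $\langle g(x)^2\rangle$, and this is absorbed. The other steps are unchanged.

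### G. Logistic case

Avila and Moreira [21] proved that almost every real quadratic map either has a hyperbolic attracting cycle or satisfies Eq. (5). Theorem 1 covers the first case.

In the second case put $u=a(x-\frac12)$. The map becomes $f(u)=A-u^2$ with $A=a(a-2)/4$, and the noise level becomes $a\sigma$. The perturbation is $g(u)=(\hat a-a)(a/4-u^2/a)$. The coordinate change $\alpha(u)=u$ shows that $J(A+u^2)=0$. Hence

$$J(g)=\tfrac12(\hat a-a)(a-1)J(1). \tag{17}$$

At real quadratic Collet–Eckmann parameters, $J(1)>0$ [16]; see also [17]. Theorem 2 gives

$$\kappa=\frac{2a^2\beta_*}{(a-1)J(1)}>0. \tag{18}$$

To bound $\beta_*$, write $\Psi'(\beta_*)=0$ as

$$\sqrt{\beta_*}\,\mathsf EV=\mathsf E\left[V\int_0^{|\xi|}\frac{|\xi|-u}{\sqrt{u^2+\beta_*}}\,du\right].$$

The weight $V(|\xi|-u)_+$ has total mass $1/2$. Its normalized second moment in $u$ is $m_2=\mathsf E[V\xi^4]/6$. Jensen's inequality gives

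$$(\beta_*+m_2)^{-1/2}\le2\sqrt{\beta_*}\,\mathsf EV\le\beta_*^{-1/2}. \tag{19}$$

For $a=4$ we have $D_j=-4^j$ for $j\ge1$. Thus $J(1)=2/3$ and $\kappa=16\beta_*$. By conjugacy with the tent map, the past signs are independent and fair, and $v_j^2=4^{-j}(1-u_{-j}^2/4)$ for $j\ge1$. Since $u_{-j}^2=2-u_{-j+1}$, this gives $\mathsf EV=7/6$ and $V\ge9/8$.

For Gaussian noise, $m_2=\mathsf E[1/V]/2\le4/9$. Equation (19) then yields $0.26<\beta_*\le3/7$, so $4.1<\kappa<6.9$. This completes the proof of the Corollary.

## IV. Discussion

Fitting a trajectory uses information that regression ignores, and for periodic data in weak noise this removes the errors-in-variables bias. For the chaotic maps considered here it does not. The rare passages near the fold determine the transversal component of the estimate and leave an error of order $\sigma^2$, however long the record is. This also happens for bounded noise. Since $\Psi(\beta_*)<0$, the biased model has a smaller residual variance than the true one, so that criterion gives no warning.

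The bias is a property of the cost function, and better optimization cannot remove it. Nor is information lacking, since moment estimators for the logistic map are consistent [8].

Theorem 2 also justifies a correction by simulation and extrapolation [22]. For Gaussian noise of known variance, add independent noise of the same variance and fit again. If $\hat g'$ is the second estimate, then $J(2\hat g-\hat g')=o(\sigma^2)$. For a model with one parameter, this removes the leading bias without knowledge of $\beta_*$.

Our results concern weak noise, long records and one-dimensional maps. In models with several parameters, the components in the kernel of $J$ are only bounded, by Eq. (13). We expect homoclinic tangencies to play the role of the critical point in Hénon-like maps and in flows, but we have not proved this.
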